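\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Reduction of Multiplicity without Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof of a theorem of Cutkosky and Mourtada: if a hypersurface singularity has a finite linear projection which is defectless for a rank 1 valuation, and embedded local uniformization holds in the base, then the multiplicity can be lowered along the valuation. The proof uses neither key polynomials nor the ramification theory of local rings.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of the theorem of Cutkosky and Mourtada on reduction of multiplicity under a defectless projection (Theorem 7.1 \cite{CM}). We translate one variable, perform one Perron transform, and read off the result from the degree of a polynomial in one variable.

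We write $V_\nu$, $m_\nu$ and $\Phi_\nu$ for the ring, the maximal ideal and the value group of a valuation $\nu$. Rank 1 valuations take their values in $\RR$. A ground field $k$ is fixed throughout, and valuations of function fields over $k$ are trivial on $k$. The inductive hypothesis of the theorem is Definition 1.2 \cite{CM} for this ground field.

\begin{Definition}\label{ELU} Embedded local uniformization (ELU) in dimension $l$ is the following statement. Let $R$ be a polynomial ring in $l$ variables over $k$, let $\nu$ be a zero dimensional valuation of its quotient field $K$ which is positive on the variables, and let $0\ne a\in R$. Then there is a polynomial ring $R_1=k[x_1(1),\ldots,x_l(1)]$ with $R\subset R_1\subset K$ such that all $\nu(x_i(1))$ are positive, the first $n$ of these values form a basis of $\Phi_\nu\otimes\QQ$ for some $n$, and $a$ is a monomial in $x_1(1),\ldots,x_n(1)$ times an element of $R_1$ with nonzero constant term.
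\end{Definition}

By unique factorization, all divisors of $a$ in $R_1$ have the same form. Taking products, we can therefore apply ELU to finitely many nonzero elements at once.

Zariski \cite{Z} proved local uniformization in characteristic zero by lowering the order $r=\ord f(0,\ldots,0,x_m)$ of a hypersurface $f=0$ with translations and Perron transforms. Kuhlmann \cite{Ku} identified the defect as an obstruction in positive characteristic. Cutkosky and Mourtada showed that $r$ can be lowered in any characteristic if ELU holds in dimension $m-1$ and the projection forgetting $x_m$ has no defect. A related theorem was proved with key polynomials by San Saturnino \cite{Sa}.

The proof in \cite{CM}, which is outlined in the introduction of \cite{CMT}, has two branches. If the class $z$ of $x_m$ is not in the splitting field of the valuation, Vaqui\'e's admissible families and his jump formula (\cite{V1}, \cite{V2}) provide a best approximation to $z$, and Zariski's algorithm is then analyzed with Cramer's rule. If $z$ is in the splitting field, a second algorithm is built from a factorization of $f$ and the norms of the coefficients of its factors. Both branches depend on results about the splitting groups of normal local rings under birational extension.

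We keep the plan of \cite{Z} and \cite{CM}, a translation followed by a Perron transform, but need none of these tools. The translation is obtained from the first coordinate of $z$ in a suitable basis (Lemma \ref{Approx}), and ELU itself moves it into a polynomial ring. The two branches become one calculation (Theorem \ref{Drop}), which bounds the new order by a quotient $t/d$ with $t\le r$. The translation ensures that $d\ge2$ or $t\le1$.

Several ingredients are known, and we include their short proofs. The basis argument of Lemma \ref{Approx} is recorded by Kuhlmann and Vlahu in Lemma 2.1 \cite{KV}. Lemma \ref{Perron} is a form of Perron's algorithm, which we prove by Zeillinger's strategy for Hironaka's game \cite{Ze}; the link between the algorithm and the game is explained by de Moraes and Novacoski \cite{MN}. The bound $t/d$ goes back to Zariski. In \cite{CM}, $d$ is a minor of the matrix of the transform. We read it from a Laurent monomial of value zero, as in the Puiseux packages of Cano, Roche and Spivakovsky \cite{CRS}.

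The main result is Theorem \ref{Main}. It contains Theorem 7.1 \cite{CM}, does not require $f$ to be monic, and records that $r$ is at least halved.

\section{Defect and approximation}\label{SecDefect}
Let $K^*$ be a finite separable extension of a field $K$, let $\nu^*$ be a rank 1 valuation of $K^*$, and let $\nu$ be its restriction to $K$. Extend $\nu^*$ to a valuation $\tilde\nu$ of a Galois closure $L$ of $K^*/K$. The splitting field $K^s$ is the fixed field of the stabilizer of $V_{\tilde\nu}$ in the Galois group of $L/K$. The corresponding field for $L/K^*$ is $K^*K^s$. The defect $\delta(\nu^*/\nu)$ is defined, as in Section 3 of \cite{CM}, by
\begin{equation}\label{eqDefect}
[K^*K^s:K^s]=[\Phi_{\nu^*}:\Phi_\nu]\,[V_{\nu^*}/m_{\nu^*}:V_\nu/m_\nu]\,p^{\delta(\nu^*/\nu)},
\end{equation}
where $p$ is the characteristic exponent of $V_\nu/m_\nu$, and $\delta(\nu^*/\nu)=0$ if $p=1$.

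We recall why $K$ is dense in $K^s$. Let $\hat K$ be the closure of $K$ in the completion of $L$. A complete rank 1 valuation extends uniquely to a finite extension (Theorem II.4.8 \cite{N}). So every automorphism of the Galois extension $L\hat K/\hat K$ preserves the valuation, and hence fixes $K^s$ pointwise. Thus $K^s\subset\hat K$. In particular, $K^s$ has value group $\Phi_\nu$.

\begin{Lemma}\label{Approx} Suppose that $\nu^*$ and $\nu$ have the same residue field and that $\delta(\nu^*/\nu)=0$. Let $z\in m_{\nu^*}\setminus K$ and $\tau\in\RR$. Then there exists $h\in m_\nu$ such that
$$
\nu^*(z-h)\notin\Phi_\nu\quad\mbox{or}\quad\nu^*(z-h)>\tau.
$$
\end{Lemma}

\begin{proof} Choose $w_1=1,w_2,\ldots,w_e\in K^*$ whose values represent the distinct cosets of $\Phi_\nu$ in $\Phi_{\nu^*}$. In a sum $\sum b_iw_i$ with $b_i\in K^s$, the nonzero terms have values in distinct cosets, so the value of the sum is the least value of a term. Hence the $w_i$ are linearly independent over $K^s$, and by (\ref{eqDefect}) they are a basis of $K^*K^s$. Write
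$$
z=b_1+b_2w_2+\cdots+b_ew_e\quad\mbox{with }b_i\in K^s.
$$
Then $\tilde\nu(b_1)\ge\nu^*(z)>0$, and $z-b_1$ either has a finite value outside $\Phi_\nu$ or is zero. Any $h\in K$ close enough to $b_1$ has the required properties.
\end{proof}

\section{Perron transforms}
Let $\Lambda$ be a free abelian group of finite rank, written multiplicatively, and let $\omega:\Lambda\to\RR$ be a homomorphism. Call a basis of $\Lambda$ nonnegative if $\omega\ge0$ on its members. A monomial in a basis is a product of nonnegative powers of its members.

\begin{Lemma}\label{Perron} Let $B$ be a nonnegative basis and $F$ a finite subset of $\Lambda$. Then there exists a nonnegative basis $B'$ such that the members of $B$ are monomials in $B'$, and for each $M\in F$, one of $M$ and $M^{-1}$ is a monomial in $B'$.
\end{Lemma}

\begin{proof} Given two members of a nonnegative basis, name them $v$ and $w$ so that $\omega(v)\ge\omega(w)$, and replace $v$ with $v/w$. The new basis is nonnegative. Since
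$$
v^aw^b=(v/w)^aw^{a+b},
$$
this step replaces one of the two exponents by their sum and leaves all other exponents unchanged. Monomials remain monomials, so we may treat the elements $M$ of $F$ one at a time.

While $M$ has exponents of both signs, apply the step to a member with the largest exponent and a member with the smallest. The sum of these two exponents lies strictly between them. So either the difference between the largest and smallest exponents drops, or both extremes stay the same and fewer exponents attain them. The process therefore stops, and then $M$ or $M^{-1}$ is a monomial.
\end{proof}

When the members of $B$ are among the coordinates of an affine space, each step passes to a chart of the blow up of a coordinate subspace of codimension two.

\section{A criterion for reduction of multiplicity}\label{SecCrit}
Let $R=k[x_1,\ldots,x_{m-1}]$ and $T=R[x_m]$ be polynomial rings, and let $K$ be the quotient field of $R$. Let $f\in T$ be irreducible in $K[x_m]$, with
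$$
1<r=\ord f(0,\ldots,0,x_m)<\infty.
$$
Put $K^*=K[x_m]/(f)$ and let $z$ be the class of $x_m$. Since $r>1$, we have $z\notin K$. Let $\nu^*$ be a rank 1 valuation of $K^*$ with residue field $k$ which is positive on $x_1,\ldots,x_{m-1},z$, and let $\nu$ be its restriction to $K$. By Gauss's lemma, this includes the situation of Theorem 7.1 \cite{CM}, where $f$ is irreducible in $T$ and monic in $x_m$.

The local ring $\mathcal O=K[x_m]_{(f)}$ has residue field $K^*$. For $g\in\mathcal O$, we write $\nu^*(g)\in\RR\cup\{\infty\}$ for the value of its residue. A birational transform of $T$ along $\nu^*$ is a polynomial ring $T'=k[x_1',\ldots,x_m']$ with $T\subset T'\subset\mathcal O$ and all $\nu^*(x_i')>0$. The center of $\nu^*$ on $T'$ is then $(x_1',\ldots,x_m')$. The image of $T'\to K^*$ has quotient field $K^*$, of transcendence degree $m-1$, so the kernel is a prime of height one. Its generator $f'$ is the strict transform of $f$, and $T'/(f')\subset V_{\nu^*}$ is a birational extension of $R[z]$.

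Replacing $R$ with a ring $R_1$ given by ELU preserves all of these assumptions. It also preserves $r$, which is the least $i$ such that the coefficient of $x_m^i$ in $f$ has value zero. A birational transform of $R_1[x_m]$ along $\nu^*$ is also one of $T$.

\begin{Theorem}\label{Drop} Suppose that ELU holds in dimension $m-1$. Let $\gamma=\nu^*(x_m)$ and $\tau=\nu^*(\partial f/\partial x_m)$, and suppose that $\gamma\notin\Phi_\nu$ or $\gamma>\tau$. Then there exists a birational transform $T'$ of $T$ along $\nu^*$ such that $\ord f'(0,\ldots,0,x_m')\le r/2$.
\end{Theorem}

\begin{proof} Apply ELU to the nonzero coefficients of $f\in R[x_m]$. We may then assume that $\nu(x_1),\ldots,\nu(x_n)$ is a basis of $\Phi_\nu\otimes\QQ$ and that
$$
f=\sum_{i\in J}a_iM_i,
$$
where $a_i\in R$ has constant term $a_i(0)\ne0$ and $M_i$ is $x_m^i$ times a monomial in $x_1,\ldots,x_n$. Here $r\in J$ and $M_r=x_m^r$. Let $\rho$ be the least of the values $\nu^*(M_i)$, let $I\subset J$ be the set of indices attaining it, and let $t=\max I$. Since $x_m\,\partial f/\partial x_m=\sum ia_iM_i$ has value at least $\rho$, we have
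\begin{equation}\label{eqBound}
t\gamma\le\rho\le\min\{r\gamma,\ \gamma+\tau\}.
\end{equation}

Let $\Lambda\subset\mathcal O^\times$ be the free abelian group with basis $B=\{x_1,\ldots,x_n,x_m\}$. As $\gamma\in\Phi_\nu\otimes\QQ$, the kernel of $\nu^*:\Lambda\to\RR$ is infinite cyclic. Let $u$ be a generator, and let $d$ be the absolute value of the exponent of $x_m$ in $u$. Then $d\ge1$, because $\nu(x_1),\ldots,\nu(x_n)$ are independent. If $\gamma\notin\Phi_\nu$, then $d\ge2$, and $t\le r$ by (\ref{eqBound}). If $\gamma>\tau$, then $t\le1$ by (\ref{eqBound}). In both cases,
\begin{equation}\label{eqHalf}
t/d\le r/2.
\end{equation}

Apply Lemma \ref{Perron} with $\omega=\nu^*$ and $F=\{u\}\cup\{M_i/M_j\mid i,j\in J\}$. One of $u^{\pm1}$ is a nontrivial monomial in $B'$ of value zero, so some member of $B'$ has value zero. That member is a power of $u$ and belongs to a basis, so it is $u^{\pm1}$. After inverting $u$ if necessary, we have $B'=\{x_1',\ldots,x_n',u\}$. The $x_j'$ are not powers of $u$, so their values are positive. Let $c\in k$ be the residue of $u$ in $V_{\nu^*}/m_{\nu^*}$, and set
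$$
x_j'=x_j\ \mbox{ for }n<j<m,\qquad x_m'=u-c.
$$
Since the members of $B$ are monomials in $B'$, the ring $T'=k[x_1',\ldots,x_m']$ contains $T$. It is thus a birational transform of $T$ along $\nu^*$.

The $M_i$ are monomials in $B'$ which are totally ordered by divisibility. So one of them, $M_s$, divides all the others, and $s\in I$. The polynomial
$$
g=f/M_s=\sum_{i\in J}a_i\,M_i/M_s\in T'
$$
maps to zero in $K^*$, so $f'$ divides $g$.

Now set $x_1'=\cdots=x_{m-1}'=0$. This kills every monomial in $B'$ of positive value. Hence it kills $M_i/M_s$ for $i\notin I$, and it kills $x_1,\ldots,x_{m-1}$, sending $a_i$ to $a_i(0)$. For $i\in I$, the monomial $M_i/M_s$ is a nonnegative power of $u$, and comparing exponents of $x_m$ shows that it is $u^{|i-s|/d}$. Thus
$$
g(0,\ldots,0,x_m')=\sum_{i\in I}a_i(0)\,(x_m'+c)^{|i-s|/d}.
$$
This polynomial has degree at most $t/d$. It is nonzero, since it equals $a_s(0)$ at $x_m'=-c$. Its factor $f'(0,\ldots,0,x_m')$ therefore has order at most $t/d$, and (\ref{eqHalf}) finishes the proof.
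\end{proof}

\section{Reduction of multiplicity when the defect vanishes}

\begin{Theorem}\label{Main} In the situation of Section \ref{SecCrit}, suppose that ELU holds in dimension $m-1$, that $K^*/K$ is separable, and that $\delta(\nu^*/\nu)=0$. Then $T$ has a birational transform $T'=k[x_1',\ldots,x_m']$ along $\nu^*$, with center $(x_1',\ldots,x_m')$, in which the strict transform $f'$ of $f$ satisfies
$$
\ord f'(0,\ldots,0,x_m')\le r/2<r.
$$
\end{Theorem}

\begin{proof} By separability, $\tau=\nu^*(\partial f/\partial x_m)$ is finite. Lemma \ref{Approx} gives $h\in m_\nu$ such that $\gamma=\nu^*(z-h)$ satisfies $\gamma\notin\Phi_\nu$ or $\gamma>\tau$. Since $z\notin K$, $\gamma$ is finite. It remains to replace $h$ by a polynomial.

Write $h=a/b$ with $a,b\in R$. Then $\nu(a+b)=\nu(b)$. Apply ELU to $b$ and $a+b$, obtaining $R_1$, and let $\mathfrak m_1$ be the ideal generated by its variables. The two resulting monomials have the same value, so they are equal, by the independence of $\nu(x_1(1)),\ldots,\nu(x_n(1))$. Hence $h=(a+b)/b-1\in(R_1)_{\mathfrak m_1}$. Choose $N\ge1$ with $N\nu(x_i(1))>\gamma$ for all $i$, and choose $h_1\in R_1$ congruent to $h$ modulo $\mathfrak m_1^N(R_1)_{\mathfrak m_1}$. Then $\nu(h-h_1)>\gamma$, so $h_1\in\mathfrak m_1$ and $\nu^*(z-h_1)=\gamma$.

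Replace $R$ with $R_1$ and the variable $x_m$ with $x_m-h_1$. This does not change $\partial f/\partial x_m$, and it does not change $r$ because $h_1\in\mathfrak m_1$. Now $\nu^*(x_m)=\gamma$, and Theorem \ref{Drop} applies.
\end{proof}

Separability can also be dropped. For an inseparable extension, the defect is defined by (\ref{eqDefect}) with $K^s$ replaced by the henselization $K^h$, which is the separable closure of $K$ in $\hat K$. The proof of Lemma \ref{Approx} applies with $K^h$ in place of $K^s$. As $z$ is inseparable over $K$, we have $z\ne b_1$, so that proof gives $h\in m_\nu$ with $\nu^*(z-h)\notin\Phi_\nu$. The finiteness of $\tau$ is then not needed, and the rest of the argument is unchanged.

\end{document}
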